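# Sharp existence criteria for measure solutions of the homogeneous Boltzmann equation without angular cutoff

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $-2\le\gamma\le2$ we determine exactly which probability measures are initial data of a solution of the non-cutoff homogeneous Boltzmann equation, and for how long a solution exists. For soft potentials the necessary and sufficient condition is a moment of order $(\gamma+2s)_+$. For hard potentials it is finite energy. For Maxwell molecules we obtain an explicit lifespan, which can be positive and finite. We also construct global solutions for $\gamma<-2$ from every probability measure with a logarithmic moment, in a range containing all inverse power laws.

## 1. Introduction

### 1.1 Setting

Consider $\partial_tf=Q(f,f)$ in $\mathbb R^3$ with kernel $|v-w|^\gamma b(\cos\theta)$, $0<\theta\le\pi/2$. Here $b\ge0$ is locally bounded on this interval and
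$$\theta^{2+2s}b(\cos\theta)\to K>0\quad(\theta\to0),\qquad 0<s<1 .$$
Put $z=v-w$ and $u=\sin(\theta/2)\in(0,2^{-1/2}]$. The post-collisional velocities are
$$v'=v+a,\qquad w'=w-a,\qquad a=-u^2z+u\sqrt{1-u^2}\,|z|\,\omega ,$$
where $\omega$ is a unit vector orthogonal to $z$. A bar denotes the average over $\omega$.

The angular measure $b\,d\sigma$ is the product of this average and $\beta(u)\,du$, where $\beta(u)=8\pi u\,b(1-2u^2)$. Thus
$$\beta(u)\le Cu^{-1-2s},\qquad u^{1+2s}\beta(u)\to\kappa:=2^{1-2s}\pi K\quad(u\to0).$$
Write $[\psi]=\psi(v')+\psi(w')-\psi(v)-\psi(w)$ and
$$L\psi(v,w)=|z|^\gamma\int\overline{[\psi]}\,\beta(u)\,du,\qquad L\psi(v,v)=0 .$$

Let $\langle v\rangle=(1+|v|^2)^{1/2}$ and $m_\alpha(F)=\int\langle v\rangle^\alpha dF$. Let $\mathcal P_\alpha$ be the set of probability measures with $m_\alpha<\infty$. Set
$$\alpha_*=\max\{\gamma+2s,0\}.$$

**Definition.** A *solution* on $[0,T)$ is a narrowly continuous curve of probability measures $F_t$ such that, for all $\psi\in C_c^2$ and $t<T$,
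$$\int\psi\,dF_t-\int\psi\,dF_0=\frac12\int_0^t\!\!\iint L\psi\,dF_\tau\,dF_\tau\,d\tau, \tag{1}$$
the right side being absolutely convergent.

No moment bound or conservation of energy is imposed. Our non-existence results therefore apply to all the usual, narrower classes of weak solutions.

### 1.2 Known results

Morimoto, Wang and Yang [MWY, Theorem 1.2] prove global existence for $-2\le\gamma\le2$ and $F_0\in\mathcal P_2$. For $-2\le\gamma<0$ they also allow $F_0\in\mathcal P_\alpha$ with $\alpha>c_{\gamma,s}$, where
$$c_{\gamma,s}=\begin{cases}\alpha_*/(2s),& s<1/2,\\ \alpha_*,& s\ge1/2,\ \gamma+2s<1,\\ 2+\gamma/(2s-1),&\gamma+2s\ge1.\end{cases}$$

The other best results known to us are these.

- For $\gamma>0$, Lu and Mouhot [LM] prove existence and moment production in $\mathcal P_2$.
- For $\gamma=0$, global existence and uniqueness hold in $\mathcal P_\alpha$ for $\alpha>2s$ (Cannone–Karch [CK], Morimoto [Mo], and [MWY2]).
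- For $\gamma<-2$, Villani [Vi] constructs H-solutions from densities of finite energy and entropy. Chaker and Silvestre [CS] show that they are ordinary weak solutions if $\gamma+2s>-2$. Global regular solutions are known for data in weighted $L^\infty$ spaces [ISV] and in weighted critical Sobolev spaces [DGJ]. None of these results allows atoms or infinite energy.
- Fournier [Fo] proves that the entropy becomes finite for measure data when $|\gamma|<1$ and $s<1/2$, in the hard and moderately soft cases. He assumes finite energy, and higher moments if $\gamma<0$.

### 1.3 New results

Let $T_*(F_0)$ be the supremum of those $T$ for which a solution with datum $F_0$ exists on $[0,T)$. Set $T_*=0$ if there is none.

A curve has *property (M)* if:

- $m_\alpha(F_t)$ is finite and continuous in $t$ whenever $\alpha\ge\alpha_*$ and $F_0\in\mathcal P_\alpha$;
- momentum and energy are conserved when $F_0\in\mathcal P_2$.

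**Theorem A.** *Let $F_0$ be any probability measure on $\mathbb R^3$.*

*(i) Let $-2\le\gamma<0$. If $F_0\in\mathcal P_{\alpha_*}$, there is a global solution with property (M). Otherwise $T_*=0$.*

*(ii) Let $\gamma=0$. Then, with $\sup\emptyset=0$,*
$$T_*=\frac{\lambda_*^2}{4\kappa},\qquad \lambda_*=\sup\Big\{\lambda\ge0:\int\langle v\rangle^{2s}e^{\lambda\sqrt{\log\langle v\rangle}}\,dF_0<\infty\Big\}.$$

*(iii) Let $0<\gamma\le2$. If $F_0\in\mathcal P_2$, then $T_*=\infty$. Otherwise $T_*=0$.*

*Whenever $T_*>0$, there is a solution on all of $[0,T_*)$ satisfying (1) for every $\psi\in C_b^2$.*

The existence half of (iii) is the known result.

Part (i) reaches the endpoint and shows that it is optimal. If $\gamma+2s\le0$, it covers every probability measure. The threshold $\alpha_*$ is strictly below $c_{\gamma,s}$ when $s<1/2$ and $\gamma+2s>0$, and also when $\gamma+2s>1$.

In (ii), a density comparable to $\langle v\rangle^{-3-2s}e^{-\lambda\sqrt{\log\langle v\rangle}}$ has lifespan exactly $\lambda^2/(4\kappa)$.

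The next theorem crosses the barrier $\gamma=-2$, below which $\alpha_*=0$. Dirac masses are stationary solutions, so we exclude them.

**Theorem B.** *Let $-4<\gamma<0$. Suppose that $F_0\in\mathcal P_{\alpha_*}$ is not a Dirac mass and that $\int\log\langle v\rangle\,dF_0<\infty$. There is a narrowly continuous curve of probability measures $(F_t)_{t\ge0}$, starting at $F_0$ and with property (M), such that:*

*(a) If $\gamma+2s>-2$, it is a global solution. If in addition $\gamma\ge-2$ or $F_0\in\mathcal P_{\gamma(\gamma+2)/(2s)}$, then (1) holds with absolute convergence for all $\psi\in C_b^2$.*

*(b) In all cases, (1) holds for all $\psi\in C_b^2$ with the collision integral read as $\lim_{\delta\to0}\int_0^t\iint_{|z|>\delta}$.*

*(c) For $t>0$, $F_t$ has a density $f_t$, and*
$$\int f_t\log f_t\le\frac3s\log\Big(1+\frac1t\Big)+C_T\qquad(0<t\le T).$$

All inverse power laws $\gamma=1-4s$ satisfy $\gamma+2s>-2$. For those with $\gamma<-2$ one also has $\gamma(\gamma+2)/(2s)<3/2$. So the finite-energy theorem of [MWY], with its own test functions, extends to all of them.

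Finally, we remove the restriction $\gamma>-1$ from the velocity smoothing in [MWY, Theorem 1.4].

**Corollary C.** *If $-2s<\gamma<0$, and $F_0$ has all moments and is not a Dirac mass, then the solution of Theorem B lies in $L^\infty_{\rm loc}((0,\infty);\mathcal S)$.*

We make no claim of uniqueness. For $\gamma<-2$ we do not know whether the logarithmic moment can be dropped.

## 2. Basic estimates and approximation

We use the identities
$$|a|=u|z|,\qquad \bar a=-u^2z,\qquad a\perp z+a,\qquad |v'-w|=|z+a|=\sqrt{1-u^2}\,|z| .$$

Let $M_\psi(v,w)$ be the supremum of $|D^2\psi|$ on the ball with diameter $[v,w]$. This ball contains $v'$ and $w'$, and lies in $\{|x|^2\le|v|^2+|w|^2\}$. The quantity $[\psi]$ is a mixed second difference with steps $a$ and $z+a$. Taylor's formula and $\bar a=-u^2z$ therefore give
$$|[\psi]|\le u|z|^2M_\psi,\qquad |\overline{[\psi]}|\le2u^2|z|^2M_\psi. \tag{2}$$

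Let $\|\psi\|$ be the sum of $\|D^2\psi\|_\infty$ and the $s$-Hölder seminorm of $\psi$. It is finite for $\psi\in C_b^2$ and for $\psi=\log\langle v\rangle$. Since $|\overline{[\psi]}|\le2\|\psi\|\min\{|a|^2,|a|^s\}$, integration in $u$ yields
$$|L\psi|\le C|z|^{\gamma+2}M_\psi,\qquad |L\psi|\le C\|\psi\|\,|z|^{\gamma+2s}. \tag{3}$$

### The approximate problem

Let $\gamma\le0$. Put
$$\Phi_n=(n^{-2}+|z|^2)^{\gamma/2},\qquad\beta_n=\beta\mathbf 1_{u>1/n},\qquad\nu_n=n^{2s-2}.$$
Let $L_n$ and $Q_n$ be the operators with $|z|^\gamma\beta$ replaced by $\Phi_n\beta_n$. The bounds (3) hold for $L_n$, uniformly in $n$.

By (2) and dominated convergence, $L\psi$ is continuous off the diagonal, and $L_n\psi\to L\psi$ locally uniformly there. If $\gamma>-2$, both statements hold on all of $\mathbb R^6$.

For large $n$, let $f_0^n$ be the normalized restriction of $F_0$ to the ball $B_n$, convolved with a Gaussian of variance $1/n$. Then $f_0^n\to F_0$ narrowly, and $m_\alpha(f_0^n)\to m_\alpha(F_0)$ whenever the latter is finite. We solve
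$$\partial_tf^n=Q_n(f^n,f^n)+\nu_n\Delta f^n .$$

This is a standard semilinear heat equation. The kernel is bounded, so
$$\|Q_n(g,h)\|_{L^1_k}\le C_{n,k}\big(\|g\|_{L^1_k}\|h\|_{L^1}+\|g\|_{L^1}\|h\|_{L^1_k}\big).$$
Picard iteration gives a nonnegative solution of mass one, which is therefore global. Since $Q_n$ commutes with translations, Leibniz' rule and Gronwall's lemma bound all weighted derivatives. Hence $f^n\in C^1([0,\infty);\mathcal S)$.

Dropping the gain term gives $f_t^n\ge e^{-C_nt}e^{\nu_nt\Delta}f_0^n$. So $|\log f^n|\le C_{n,T}\langle v\rangle^2$ on $[0,T]$, which justifies the entropy computations in Section 6.

For test functions of polynomial growth,
$$\frac d{dt}\int\psi f^n=\frac12\iint L_n\psi\,f^nf^n+\nu_n\int\Delta\psi\,f^n. \tag{4}$$
From now on, constants do not depend on $n$.

### Control of tails

Fix a smooth $0\le\phi\le1$ that vanishes on $B_1$ and equals $1$ outside $B_2$. Given $\alpha\ge0$, put
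$$\psi_R=\langle v\rangle^\alpha\phi(v/R),\qquad\psi_0=\langle v\rangle^\alpha,\qquad U_R^n(t)=\int_{|v|\ge R}\langle v\rangle^\alpha f_t^n .$$

**Lemma 1.** *Let $F_0\in\mathcal P_\alpha$. Suppose that, for $R=0$ and all large $R$,*
$$\frac d{dt}\int\psi_Rf^n\le k_n(t)\,U^n_{R/2}(t),$$
*where $k_n\ge0$ is bounded in $L^{3/2}(0,T)$. Then $\sup_{n,\,t\le T}U_R^n(t)$ is finite and tends to $0$ as $R\to\infty$.*

*Proof.* The case $R=0$ and Gronwall's lemma give finiteness. For large $R$,
$$U^n_{2R}(t)\le U_R^n(0)+\int_0^tk_nU^n_{R/2},$$
and $\sup_nU_R^n(0)\to0$. Let $U(t)=\lim_{R\to\infty}\sup_{n,\,\tau\le t}U_R^n(\tau)$. Hölder's inequality and dominated convergence give $U(t)^3\le C\int_0^tU^3$. Hence $U=0$. ∎

## 3. Existence for $-2\le\gamma<0$

**Lemma 2.** *Let $-2\le\gamma<0$ and $\alpha\ge\alpha_*$. If $|D^j\psi|\le\langle v\rangle^{\alpha-j}$ for $j=0,1,2$, then*
$$|L_n\psi|\le C(\langle v\rangle^\alpha+\langle w\rangle^\alpha).$$

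*Proof.* If $\alpha\ge2$ or $|z|\le1$, use the first bound in (3).

Let $\alpha<2$ and $|z|>1$. If $\alpha\le1$, then $|\psi(x)-\psi(y)|\le C|x-y|^\alpha$. If $1<\alpha<2$, then $\nabla\psi$ is $(\alpha-1)$-Hölder, and a first-order expansion gives $|\overline{[\psi]}|\le C(u^2|z|^\alpha+|a|^\alpha)$. Together with (2), both cases give
$$|\overline{[\psi]}|\le C\min\{|a|^2,|a|^\alpha\}.$$
Substituting $r=u|z|$,
$$|L_n\psi|\le C|z|^{\gamma+2s}\Big(1+\int_1^{|z|}r^{\alpha-2s-1}dr\Big)\le C|z|^{\gamma+2s}+C|z|^{\gamma+\alpha}\log|z|\le C|z|^\alpha .\qquad∎$$

Let $F_0\in\mathcal P_\alpha$ with $\alpha\ge\alpha_*$. Lemma 2 applies to $\psi_R/C$ uniformly in $R$, and $L_n\psi_R=0$ when $|v|,|w|<R/2$. So Lemma 1 applies with constant $k_n$.

For $\psi\in C_b^2$, (3) gives $|L_n\psi|\le C\langle z\rangle^{\alpha_*}$. Thus $t\mapsto\int\psi f_t^n$ is locally Lipschitz, uniformly in $n$. By tightness and Ascoli's theorem, a subsequence converges narrowly, locally uniformly in time, to a continuous curve $F_t$.

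The $f^n$ conserve momentum, and their energy increases by $6\nu_nt$. So Lemma 1 gives property (M).

If $\gamma>-2$, we pass to the limit in (4), using the locally uniform convergence of $L_n\psi$ and Lemma 1 with $\alpha=\alpha_*$. This proves (1) for all $\psi\in C_b^2$.

### The endpoint $\gamma=-2$

Here $L\psi$ is bounded but discontinuous on the diagonal, so the limit might contain a defect term. We show that it does not.

Apply (3) to the Taylor remainder of $\psi\in C_b^3$ at $v$. This gives
$$L_n\psi=S_n(z):D^2\psi(v)+O(|z|),$$
with symmetric matrices $|S_n|\le C$. Let $0\le\chi\le1$ be a smooth compactly supported cutoff equal to $1$ near $0$. Consider the matrix-valued measures
$$\Big(\int\chi(z/\delta)S_n(z)f_t^n(w)\,dw\Big)f_t^n(v)\,dv\,dt .$$
Let $n\to\infty$ and then $\delta\to0$, along subsequences. The limit has the form $\Sigma_t(v)F_t(dv)\,dt$, with $|\Sigma_t(v)|\le CF_t(\{v\})$. The rest of the collision integral converges as before. Therefore
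$$\int\psi\,d(F_t-F_0)=\int_0^t\Lambda_\tau\psi\,d\tau,\qquad\Lambda_\tau\psi=\frac12\iint L\psi\,dF_\tau dF_\tau+\int\Sigma_\tau:D^2\psi\,dF_\tau .$$

For symmetric $k\in C_c^\infty(\mathbb R^6)$ it follows that
$$\iint k\,dF_tdF_t-\iint k\,dF_0dF_0=2\int_0^t\Lambda_\tau\Big(\int k(\cdot,w)\,dF_\tau(w)\Big)d\tau. \tag{5}$$
For symmetrized tensor products this is the product rule. The general case follows by $C^2$ approximation, because $|\Lambda_\tau\psi|\le C\|D^2\psi\|_\infty$.

Take $k=(\varphi(v)+\varphi(w))\,\varepsilon^2\rho(z/\varepsilon)$, with $\varphi,\rho\in C_c^\infty$ and $\rho$ even. The functions $\psi_\varepsilon=\int k(\cdot,w)\,dF_\tau(w)$ tend to $0$ uniformly. Their Hessians are uniformly bounded and converge pointwise to $2\varphi(v)F_\tau(\{v\})D^2\rho(0)$.

By (2) and dominated convergence, $L\psi_\varepsilon\to0$ pointwise and boundedly. Hence (5) gives
$$\int_0^t\!\!\int\varphi(v)\,F_\tau(\{v\})\;\Sigma_\tau(v):D^2\rho(0)\,dF_\tau\,d\tau=0 .$$
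Since $t$, $\varphi$ and $D^2\rho(0)$ are arbitrary, $F_\tau(\{v\})\Sigma_\tau(v)=0$ almost everywhere. The bound on $\Sigma$ then forces $\Sigma=0$.

Thus (1) holds on $C_b^3$, and by mollification on $C_b^2$. This proves existence in Theorem A(i).

## 4. Concave weights and non-existence

Throughout this section $\gamma+2s>0$, so $\alpha_*=\gamma+2s$. Reverse Povzner inequalities for concave weights are a classical tool for showing that energy does not decrease; see [MW, Vi]. We need a version that requires no moment beyond $\alpha_*$.

Call $\psi(v)=\Psi(\langle v\rangle^2)$ *admissible* if $\Psi\in C^2([1,\infty))$ is positive and
$$0\le X\Psi'(X)\le\Psi(X),\qquad-\Psi(X)\le X^2\Psi''(X)\le0 .$$
Then $\Psi$ is nondecreasing and concave. Also $\Psi(X)/X$ is nonincreasing, so $\Psi$ is subadditive. The weights $\langle v\rangle^\alpha$ with $0\le\alpha\le2$ are admissible.

The truncations $\psi^\delta=\psi/(1+\delta\psi)$ belong to $C_b^2$. They satisfy the same inequalities, with $-3\Psi$ in place of $-\Psi$.

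**Lemma 3.** *Let $\psi$ be an admissible weight or a truncation of one. Suppose $V:=\langle v\rangle\ge W:=\langle w\rangle$. Then:*

*(a) $\overline{[\psi]}\le\Psi(1+u^2V^2)-\Psi(1)$.*

*(b) $\overline{[\psi]}\ge-C\psi(w)\,|a|^2W^{-2}\,\mathbf 1_{|a|\le2W}$, with an absolute constant $C$.*

*(c) If $N\ge4$ and $uV\ge NW$, then*
$$\overline{[\psi]}\ge(1-2/N)^2\Psi(u^2V^2)-\psi(w)-u^2\psi(v).$$

*Proof.* Put $X=V^2$, $Y=W^2$ and $e=|w'|^2-|w|^2=|a|^2-2a\cdot w$. Then
$$[\psi]=\Psi(X-e)+\Psi(Y+e)-\Psi(X)-\Psi(Y),\qquad\bar e=u^2(X-Y)\ge0 .$$

(a) By Jensen's inequality and monotonicity, $\overline{[\psi]}\le\Psi(Y+u^2X)-\Psi(Y)$. By concavity this is largest at $Y=1$.

(b) Suppose $|a|>2W$. Since $|v'-w|\ge|a|=|w'-w|$, both $|v'|$ and $|w'|$ exceed $|w|$. So $X-e$ and $Y+e$ lie in $[Y,X]$, and concavity gives $[\psi]\ge0$.

Suppose $|a|\le2W$, so that $|e|\le4|a|W$. We claim that
$$[\psi]\ge(\Psi'(Y)-\Psi'(X))\,e-C\Psi(Y)e^2/Y^2 .$$
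If $|e|\le Y/2$, this is Taylor's formula, since $|\Psi''|\le12\Psi(Y)/Y^2$ to the right of $\max\{1,Y/2\}$. If $|e|>Y/2$, subadditivity gives $[\psi]\ge-\Psi(Y)$, and the linear term is at most $\Psi(Y)|e|/Y$ in modulus. This proves the claim. The linear term has nonnegative average, so (b) follows.

(c) Since $|z|\ge V-W$, we have $|w'|\ge uV-2W\ge(1-2/N)uV$. In particular $e\ge0$. The monotonicity of $\Psi$ and of $\Psi(X)/X$ gives
$$\psi(w')\ge(1-2/N)^2\Psi(u^2V^2),\qquad\Psi(X-e)\ge(1-e/X)\Psi(X).$$
Now average over $\omega$. ∎

Let $V\ge W$ and $N\ge4$, and let $I\subset[NW/V,2^{-1/2}]$ be an interval, possibly empty. Using (c) on $I$ and (b) elsewhere, we obtain
$$L\psi\ge|z|^\gamma\int_I\Big\{(1-\tfrac2N)^2\Psi(u^2V^2)-\psi(w)-u^2\psi(v)\Big\}\beta\,du-CV^{\alpha_*}\psi(w). \tag{6}$$

**Lemma 4.** *Let $F$ be any solution on $[0,T_0)$, and let $0<T<T_0$.*

*(a) $\int_0^Tm_{\alpha_*}(F_t)\,dt<\infty$, and (1) holds for all $\psi\in C_b^2$.*

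*(b) If $\psi$ is admissible and $\int\psi\,dF_T<\infty$, then*
$$\sup_{t\le T}\int\psi\,dF_t<\infty,\qquad\int_0^T\!\!\iint(L\psi)_+\,dF_tdF_t\,dt<\infty .$$

*Proof.* (a) By narrow continuity there is $R$ with $F_t(B_R)\ge1/2$ on $[0,T]$. Take $\psi\in C_c^2(B_{2R})$ with $0\le\psi\le1$ and $\psi=1$ on $B_R$.

For $w\in B_R$ and $|v|$ large, $\psi(v)=\psi(v')=0$. Thus $[\psi]=\psi(w')-1\le0$, and $[\psi]=-1$ when $u|z|>3R$. Hence $|L\psi|\ge c|v|^{\alpha_*}$ for such $v,w$. The absolute convergence in (1) gives the first assertion. The second follows by cutting off, using (3) and dominated convergence.

(b) Let $y_\delta(t)=\int\psi^\delta dF_t$. By (6) with $I=\emptyset$ and the symmetry of $L\psi^\delta$,
$$\iint(L\psi^\delta)_-\,dF_tdF_t\le Cm_{\alpha_*}(F_t)\,y_\delta(t).$$
Therefore $y_\delta(t)\le y_\delta(T)+C\int_t^Tm_{\alpha_*}y_\delta$. The backward Gronwall lemma bounds $y_\delta$ uniformly in $\delta$. Equation (1) then bounds $\int_0^T\iint(L\psi^\delta)_+$ uniformly as well. Let $\delta\to0$ and use Fatou's lemma. ∎

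**Necessity in Theorem A(i).** If $\alpha_*=0$ there is nothing to prove. Otherwise, suppose a solution exists. By Lemma 4(a), $m_{\alpha_*}(F_T)<\infty$ for some $T>0$. Lemma 4(b) with $\psi=\langle v\rangle^{\alpha_*}$ gives $F_0\in\mathcal P_{\alpha_*}$. ∎

**Proof of Theorem A(iii).** Let $\gamma>0$ and let $F$ be a solution. Suppose that $m_\alpha(F_T)<\infty$ for some $T>0$ and $0<\alpha<2$. Choose $R$ with $F_t(B_R)\ge1/2$ on $[0,T]$.

Apply (6) with $\psi=\langle v\rangle^\alpha$, $N=4$ and $I=[u_0,2u_0]$. Here $u_0$ is so small that $\beta>0$ and $u^2\le u^\alpha/8$ on $I$. For $w\in B_R$ and $V$ large we get
$$L\psi\ge cV^{\alpha+\gamma}-C_RV^{\alpha_*}.$$
Lemma 4 now gives $\int_0^Tm_{\alpha+\gamma}(F_t)\,dt<\infty$. So $m_{\alpha+\gamma}$ is finite at some positive time.

By Lemma 4(a), $m_{\alpha_*}$ is finite at some positive time. After finitely many of the above steps, $m_2$ is finite at some positive time. Lemma 4(b) with $\psi=\langle v\rangle^2$ yields $F_0\in\mathcal P_2$.

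Conversely, let $F_0\in\mathcal P_2$. By [LM, Theorem 1.3] there is a global curve satisfying (1) for $\psi\in C_b^2$, with
$$m_p(F_t)\le C_p(1+1/t)^{(p-2)/\gamma}\qquad(p\ge2).$$
For $p=\max\{2,\gamma+2s\}$ the exponent is less than $1$. So (3) gives absolute convergence in (1). ∎

## 5. The lifespan for Maxwell molecules

Let $\gamma=0$. The weight $\langle v\rangle^{2s}$ produces a logarithmic divergence in $L\psi$. We absorb it with a time-dependent Bessel weight.

### 5.1 The weights

Let
$$E(r)=\sum_{k\ge0}\frac{r^k}{k!^2}=\sum_{k\ge0}c_k^2,\qquad c_k=\frac{r^{k/2}}{k!}.$$
Then $(rE')'=E$, $\sqrt r\,E'=\sum c_kc_{k+1}$ and $rE''=\sum c_kc_{k+2}$. Using the Cauchy–Schwarz inequality, for $0<\vartheta<1$,
$$\sqrt r\,E'\le E,\qquad rE''\le E,\qquad(1-\vartheta^2)e^{2\vartheta\sqrt r}\le E(r)\le e^{2\sqrt r}. \tag{7}$$

Fix $\zeta_0>0$. For $0\le\zeta\le\zeta_0$, $0\le\varepsilon\le1$ and $x\ge0$, put
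$$\eta(x)=x_0+\frac x{1+\varepsilon x},\qquad g(x)=E(\zeta\eta(x)),$$
$$\psi(v)=\langle v\rangle^{2s}g(\log\langle v\rangle),\qquad J(v)=\langle v\rangle^{2s}\int_0^{\log\langle v\rangle}g(x)\,dx .$$

By (7), $0\le g'\le\sqrt{\zeta_0/x_0}\,g$ and $|g''|\le(\zeta_0/x_0+2\sqrt{\zeta_0/x_0})\,g$. Choose $x_0$ so large that both bounds are at most $s(1-s)g$. For $\Psi(X)=X^sg(\frac12\log X)$ we have
$$X\Psi'=X^s\big(sg+\tfrac12g'\big),\qquad X^2\Psi''=X^s\big(s(s-1)g+(s-\tfrac12)g'+\tfrac14g''\big).$$
So $\psi$ is admissible.

Next,
$$\partial_\zeta g(x)=\int_0^{\eta(x)}E(\zeta y)\,dy=\int_0^{x_0}E(\zeta y)\,dy+\int_0^xg\,\eta' .$$
Consequently
$$\partial_\zeta\psi\le J+x_0\psi\quad\text{for all }\varepsilon,\qquad\partial_\zeta\psi\ge J\quad\text{for }\varepsilon=0. \tag{8}$$

**Lemma 5.** *With constants depending on $\mu$ but not on $\zeta,\varepsilon,n$,*
$$L_n\psi\le\mu\,(J(v)+J(w))+C(\psi(v)+\psi(w))\qquad\text{if }\mu>\kappa, \tag{9}$$
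$$L\psi\ge\mu\,(J(v)+J(w))-C\big(\psi(v)\langle w\rangle^{2s}+\psi(w)\langle v\rangle^{2s}\big)\qquad\text{if }0<\mu<\kappa. \tag{10}$$

*Proof.* By symmetry assume $V\ge W$.

For (9), use Lemma 3(a), whose right side is nonnegative. On $u\le1/V$ it is at most $\Psi(1)u^2V^2$, which contributes at most $C\psi(v)$. On $u>1/V$, subadditivity bounds it by
$$\Psi(u^2V^2)=(uV)^{2s}g(\log uV).$$
Choose $u_1$ with $\beta\le\mu u^{-1-2s}$ on $(0,u_1]$. The range $1/V<u\le u_1$ contributes at most $\mu J(v)$, and the remaining range at most $C\psi(v)$.

For (10), choose $N\ge4$ and a small $u_1$ with $(1-2/N)^2\beta\ge\mu u^{-1-2s}$ on $(0,u_1]$. Apply (6) with $I=[NW/V,u_1]$:
$$L\psi\ge\mu V^{2s}\int_{[\log NW,\ \log u_1V]}g-C\psi(v)-CV^{2s}\psi(w).$$
The interval of integration may be empty. In either case, the integral of $g$ over the rest of $[0,\log V]$ is at most
$$\log(NW)\,g(\log NW)+|\log u_1|\,g(\log V)\le C\psi(w)+Cg(\log V),$$
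because $0\le g'\le g$. Finally, $J(w)\le\psi(w)\log W\le CV^{2s}\psi(w)$. ∎

### 5.2 Existence up to time $\lambda_*^2/(4\kappa)$

Let $T<\lambda_*^2/(4\kappa)$. Choose $T_1>T$ and $\mu>\kappa$ with $2\sqrt{\mu T_1}<\lambda_*$. Let $\psi_t$ be the weight with $\varepsilon=0$ and $\zeta=\mu(T_1-t)$.

Admissibility gives $|\Delta\psi_t|\le C\psi_t$. So (4), (8) and (9) yield
$$\frac d{dt}\int\psi_tf_t^n\le C\int\psi_tf_t^n .$$
By (7), the weight at $t=0$ is $F_0$-integrable. Admissible weights satisfy $\psi(x+y)\le2\langle y\rangle^2\psi(x)$, so its integrals against $f_0^n$ are bounded.

It follows that
$$\sup_{n,\ t\le T}\int\langle v\rangle^{2s}E\big(\mu(T_1-T)\log\langle v\rangle\big)f_t^n<\infty .$$
Thus $\langle v\rangle^{2s}$ is uniformly integrable. We pass to the limit exactly as in Section 3 for $\gamma>-2$. A diagonal subsequence gives a solution on $[0,\lambda_*^2/(4\kappa))$, with test functions in $C_b^2$.

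### 5.3 No solution lives longer

Let $F$ be a solution on $[0,T_0)$. By Lemma 4, $m_{2s}(F_t)$ is bounded on $[0,T]$ for every $T<T_0$. Fix such a $T$ and $0<\mu<\kappa$. Let $\psi_t$ be the weight with $\varepsilon>0$ and $\zeta=\mu(T-t)$.

Since $\varepsilon>0$, the function $g\ge1$ is bounded together with all its derivatives in $(\zeta,x)$. Hence
$$\psi_t+|\partial_t\psi_t|\le C_\varepsilon\langle v\rangle^{2s},\qquad\psi_t^\delta\in C^1([0,T];C_b^2).$$
By Lemma 4(a) and the product rule, we may use $\psi_t^\delta$ as a time-dependent test function.

By (6), $L\psi_t^\delta\ge-C_\varepsilon\langle v\rangle^{2s}\langle w\rangle^{2s}$, and this lower bound is integrable. Let $\delta\to0$, using Fatou's lemma for the collision term and dominated convergence for the others. For $y(t)=\int\psi_t\,dF_t$ we get
$$y(T)-y(t)\ge\frac12\int_t^T\!\!\iint\big(\partial_\tau\psi_\tau(v)+\partial_\tau\psi_\tau(w)+L\psi_\tau\big)\,dF_\tau dF_\tau\,d\tau .$$

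By (8) and (10), the right side is at least $-C\int_t^Ty$, with $C$ independent of $\varepsilon$. Therefore
$$y(0)\le e^{CT}y(T)=e^{CT}m_{2s}(F_T).$$
Letting $\varepsilon\to0$ gives
$$\int\langle v\rangle^{2s}E(\mu T\log\langle v\rangle)\,dF_0<\infty .$$
By (7), $\lambda_*\ge2\sqrt{\mu T}$. Letting $\mu\uparrow\kappa$ and $T\uparrow T_0$ gives $T_0\le\lambda_*^2/(4\kappa)$. Theorem A is proved. ∎

## 6. Very soft potentials and entropy

Assume the hypotheses of Theorem B, and write $f=f^n$. Put $P=f(v)f(w)$ and $P'=f(v')f(w')$. Let $d\Gamma$ be the product of $dv\,dw\,\beta_n(u)du$ and the average over $\omega$. It is invariant under the exchange of pre- and post-collisional velocities. Set
$$H=\int f\log f,\qquad\ell=\int f\log\langle v\rangle,$$
$$\mathcal D=\frac14\int\Phi_n(P'-P)\log\frac{P'}P\,d\Gamma+4\nu_n\int|\nabla\sqrt f|^2 .$$
The H-theorem reads $\dot H=-\mathcal D$.

Up to an additive constant, $H+4\ell$ is the relative entropy with respect to the probability density $c\langle v\rangle^{-4}$. It is therefore bounded below and narrowly lower semicontinuous.

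The initial entropies need not be bounded, so $\int_0^T\mathcal D$ need not be bounded. We shall instead bound $\int_0^T\mathcal D^q$ for every $q<1$.

### 6.1 Collisions near the diagonal

We use Villani's H-solution argument [Vi]. In the integral of $\Phi_nP[\psi]$ over $|z|\le\delta$, symmetrization replaces $P$ by $(P-P')/2$. Apply the Cauchy–Schwarz inequality, (2), and $(x-y)\log(x/y)\ge4(\sqrt x-\sqrt y)^2$. For $0<\delta\le1$ this gives
$$\Big|\iint_{|z|\le\delta}L_n\psi\,P\Big|\le C\delta^{(\gamma+4)/2}\sqrt{\mathcal D}\,\Big(\iint_{|z|\le1}M_\psi^2P\Big)^{1/2}. \tag{11}$$

Consequently, on $[0,T]$,
$$\Big|\frac d{dt}\int\psi f\Big|\le C_T\|\psi\|\,(1+\sqrt{\mathcal D}). \tag{12}$$
For $\gamma<-2$ this follows from (3), (4) and (11). For $\gamma\ge-2$ it follows from (3), (4) and the moment bound of Section 3. In particular, (12) applies to $\ell$.

### 6.2 Coercivity without an entropy bound

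Call $f$ *$R$-spread* if the set
$$\{(x,y):|x|,|y|\le R,\ |x-y|\ge1/R\}$$
has $f\otimes f$-measure at least $1/R$. This allows concentration near a line, or near two points.

**Lemma 6.** *If $f$ is $R$-spread and $h=\langle v\rangle^{\gamma/2}\sqrt f$, then*
$$\|h\|_{H^{s/2}}^2+\sup_w\int\frac{h(v)^2}{|v-w|^{2s}}\,dv\le C_R(1+\mathcal D).$$

The proof builds on the method of [ADVW]. The replacement of the kinetic factor by a bounded one is as in [AMUXY, CS]. Degenerate coercivity for measures on a line was studied in [MY].

*Proof. Step 1: reduction to a quadratic form.* The integrand in $\mathcal D$ is nonnegative, so we may replace $\Phi_n$ by the smaller function $k(|z|)=\langle z\rangle^\gamma$. By symmetry and the inequality $x\log(x/y)\ge(\sqrt x-\sqrt y)^2+x-y$,
$$\mathcal D\ge\int k\,f(w)\big(\sqrt{f(v')}-\sqrt{f(v)}\big)^2d\Gamma-\int k\,f(w)\big(f(v')-f(v)\big)\,d\Gamma .$$
Put $c_u=\sqrt{1-u^2}$. Polar coordinates about $w$ give the cancellation identity
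$$\int k(|z|)\,\overline{f(v')}\,dv=\int c_u^{-3}k(|z|/c_u)f(v)\,dv .$$
Since $k\le1$ is decreasing, $c_u^{-3}k(|z|/c_u)-k(|z|)\le Cu^2$. So the subtracted term is at most $C$.

Let $|w|\le R$. The segment $[v,v']$ stays at distance at least $|z|/\sqrt2$ from $w$. Hence
$$\langle v'\rangle^\gamma\le C_Rk(|z|),\qquad|\langle v'\rangle^{\gamma/2}-\langle v\rangle^{\gamma/2}|\le C_Ru .$$
With $G=f\mathbf 1_{\{|w|\le R\}}$, it follows that
$$\int G(w)\,(h(v')-h(v))^2\,d\Gamma\le C_R(1+\mathcal D). \tag{13}$$

*Step 2: Fourier transform.* By the Plancherel identity of [ADVW, Proposition 1] and its corollary, the left side of (13) is at least
$$c\int|\hat h(\xi)|^2\int\overline{\big(\hat G(0)-|\hat G(\xi^-)|\big)}\,\beta_n(u)\,du\,d\xi .$$
Here $\xi^-=u^2\xi-u\sqrt{1-u^2}\,|\xi|\,\omega$, with $\omega\perp\xi$. Since $\hat G(0)\le1$,
$$\hat G(0)-|\hat G(\xi^-)|\ge\tfrac12\big(\hat G(0)^2-|\hat G(\xi^-)|^2\big)=\tfrac12\iint G(x)G(y)\big(1-\cos(\xi^-\!\cdot(x-y))\big)dx\,dy .$$

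Define
$$Z(\xi,d)=\int\overline{\big(1-\cos(\xi^-\!\cdot d)\big)}\,\beta(u)\,du .$$
Replacing $\beta$ by $\beta_n$ changes $Z$ by at most $C\nu_n|\xi|^2|d|^2$. The viscosity compensates for this, because $\nu_n\|\nabla h\|_2^2\le C(1+\mathcal D)$.

As $f$ is $R$-spread, there is therefore a vector $d$ with $1/R\le|d|\le2R$ and
$$\int|\hat h(\xi)|^2Z(\xi,d)\,d\xi\le C_R(1+\mathcal D).$$

*Step 3: the multiplier.* Let $\varrho=|\xi\cdot d|^{1/2}+|\xi\times d|$. For $u\le1/\varrho$ we have $|\xi^-\cdot d|\le2$. Moreover,
$$\overline{(\xi^-\cdot d)^2}=u^4(\xi\cdot d)^2+\tfrac12u^2(1-u^2)|\xi\times d|^2 .$$
For $\varrho$ above a fixed constant, integration over $u\le1/\varrho$ gives
$$Z\ge c\varrho^{2s}\big(\varrho^{-4}(\xi\cdot d)^2+\varrho^{-2}|\xi\times d|^2\big)\ge c'\varrho^{2s}.$$
Let $\xi_\perp$ be the projection of $\xi$ onto $d^\perp$. Then, for all $\xi$,
$$1+Z(\xi,d)\ge c_R\big(|\xi|^s+|\xi_\perp|^{2s}\big).$$

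Since $\|h\|_2\le1$, the first term gives the $H^{s/2}$ bound. For the second bound, apply on each plane orthogonal to $d$ the fractional Hardy inequality
$$\int_{\mathbb R^2}|x-x_1|^{-2s}|\varphi|^2\le C\|\varphi\|_{\dot H^s(\mathbb R^2)}^2,$$
valid for $s<1$, with $x_1$ the projection of $w$. ∎

**Lemma 7.** *Let $T_1\le T$. Suppose that $f_t$ is $R$-spread and $\ell(t)\le R$ on $[0,T_1]$. Then, for $0<t\le T_1$ and $0<q<1$,*
$$H(t)\le\frac3s\log\Big(1+\frac1t\Big)+C_R,\qquad\int_0^t(1+\mathcal D)^q\le C_{R,T,q}\,t^{(1-q)/2}. \tag{14}$$

*Proof.* Let $r=3/(3-s)$. Sobolev's inequality and Lemma 6 give $\|\langle v\rangle^\gamma f\|_{L^r}\le C(1+\mathcal D)$. By Jensen's inequality,
$$(r-1)H+r\gamma\ell=\int f\log\big(f^{r-1}\langle v\rangle^{r\gamma}\big)\le\log\int\langle v\rangle^{r\gamma}f^r .$$
Hence $H\le A\log(1+\mathcal D)+C$, where $A=r/(r-1)=3/s$.

The function $Y=e^{-H/A}$ thus satisfies $A\dot Y=\mathcal DY\ge c-Y$. So $Y(t)\ge c(1-e^{-t/A})$, whatever the initial entropy. This is the first estimate.

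Also $H\ge-C-4R$. Therefore
$$\int_{t/2}^t(1+\mathcal D)\le C\log(2+1/t).$$
Hölder's inequality gives
$$\int_{t/2}^t(1+\mathcal D)^q\le Ct^{1-q}\log^q(2+1/t)\le Ct^{(1-q)/2}.$$
Sum over dyadic intervals. ∎

### 6.3 The hypotheses of Lemma 7 hold on every $[0,T]$

*Short times.* Since $F_0$ is not a Dirac mass, there are functions $0\le\varphi_1,\varphi_2\le1$ in $C_c^\infty$, with disjoint supports, such that $\int\varphi_if_0^n\ge2c_0>0$ for large $n$. Also $\ell(0)$ is bounded. Let
$$t_n=\sup\Big\{t\le1:\int_0^t(1+\sqrt{\mathcal D})\le\varepsilon_0\Big\}.$$

For a small fixed $\varepsilon_0$, (12) shows that $\int\varphi_if_t\ge c_0$ and $\ell(t)\le C$ on $[0,t_n]$. So Lemma 7 applies there, with $R$ independent of $n$. If $t_n<1$, then (14) with $q=1/2$ gives $\varepsilon_0\le Ct_n^{1/4}$.

Hence $t_n\ge t_0$ for some $t_0>0$ independent of $n$, and $H(t_0)+5\ell(t_0)\le C$.

*Later times.* By (12),
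$$\frac d{dt}(H+5\ell)\le-\mathcal D+C_T(1+\sqrt{\mathcal D})\le C_T' .$$
Since $H+4\ell\ge-C$ and $\ell\ge0$, both $\ell$ and $H+4\ell$ are bounded on $[t_0,T]$. The densities are therefore tight and equi-integrable on this interval.

For large $R$ they have mass at least $3/4$ in $B_R$, and at most $1/4$ in every ball of radius $1/R$. So they are $R$-spread. Thus (14) holds on all of $(0,T]$, uniformly in $n$.

### 6.4 Proof of Theorem B

By (14) with $q=3/4$, the functions $1+\sqrt{\mathcal D}$ are bounded in $L^{3/2}(0,T)$. So (12) gives equicontinuity in time, and the bound on $\ell$ gives tightness. A subsequence converges narrowly, locally uniformly in time, to a curve $F_t$ starting at $F_0$. Lower semicontinuity of $H+4\ell$ and (14) give (c).

For $\gamma\ge-2$, the remaining assertions were proved in Section 3. Assume now that $\gamma<-2$.

*Property (M).* For the weights of Lemma 1,
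$$M_{\psi_R}\le C(\langle v\rangle^\alpha+\langle w\rangle^\alpha)\mathbf 1_{|v|^2+|w|^2\ge R^2}.$$
If $|z|\le1$, and $R=0$ or $R\ge5$, this implies
$$M_{\psi_R}^2\le C\langle v\rangle^\alpha\langle w\rangle^\alpha\mathbf 1_{|v|,|w|\ge R/2}.$$
Use (11) on $|z|\le1$ and (3) on $|z|>1$. The hypothesis of Lemma 1 then holds with $k_n=C(1+\sqrt{\mathcal D})$. Property (M) follows as in Section 3.

*Part (b).* Let $\psi\in C_b^2$. On $|z|\ge\delta$ the functions $L_n\psi$ are uniformly bounded and converge locally uniformly. By (c), the set $|z|=\delta$ is $F_\tau\otimes F_\tau$-null for $\tau>0$. So the part of (4) with $|z|>\delta$ passes to the limit.

By (11) and (14), the time integral of the part with $|z|\le\delta$ is $O(\delta^{(\gamma+4)/2})$, uniformly in $n$. Let $n\to\infty$, then $\delta\to0$.

*Part (a).* If $\gamma+2s>-2$, then $q:=|\gamma+2|/(2s)<1$. Hölder's inequality and Lemma 6 give, for each $w$,
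$$\int_{|z|<1}|z|^{\gamma+2}f(v)\,dv\le\Big(\int_{|z|<1}|z|^{-2s}f(v)\,dv\Big)^q\le C\langle w\rangle^{|\gamma|q}(1+\mathcal D)^q .$$
Integrate against $f(w)\,dw\,dt$ and use (14). By lower semicontinuity,
$$\int_0^T\!\!\iint_{|z|<1,\ |w|<R}|z|^{\gamma+2}\,dF_t\,dF_t\,dt<\infty\qquad\text{for every }R<\infty .$$
If $F_0\in\mathcal P_{|\gamma|q}$, the uniform moment bound allows $R=\infty$.

By (3), the integral in (1) converges absolutely for $\psi\in C_c^2$, and in the latter case for all $\psi\in C_b^2$. Together with (b), this proves (a). ∎

### 6.5 Proof of Corollary C

We use [AMUXY, Theorem 1.2] in the following form. Let $-2s<\gamma<0$. Consider a weak solution starting at time $t_1$ from a density of finite energy and entropy. Suppose that:

- it conserves mass, momentum and energy, and all its moments are locally bounded in time;
- $H(f_t)\le H(f_{t_1})$ for $t\ge t_1$;
- its Boltzmann entropy dissipation $D(f_t)$ is locally integrable on $[t_1,\infty)$.

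Then it belongs to $L^\infty_{\rm loc}((t_1,\infty);\mathcal S)$.

The first condition is property (M). For the others, write $\mathcal D_n$ for the dissipation of $f^n$. By (14) and the lower bound on $H$, the integrals $\int_\delta^T\mathcal D_n$ are bounded for each $\delta>0$. So $\liminf_n\mathcal D_n(t)$ is locally integrable on $(0,\infty)$.

Fix a time $t_1>0$ where this lower limit is finite, and a subsequence realizing it. By Lemma 6 and Rellich's theorem, a further subsequence of $f_{t_1}^n$ converges almost everywhere to $f_{t_1}$. Fatou's lemma gives $D(f_{t_1})\le\liminf_n\mathcal D_n(t_1)$. This proves the third condition.

Along the same subsequence, $\langle v\rangle^\gamma f^n_{t_1}$ is bounded in $L^{3/(3-s)}$ and all moments are bounded. By Hölder's inequality, $f_{t_1}^n$ is bounded in some $L^p$ with $p>1$. Vitali's theorem gives $H(f_{t_1}^n)\to H(f_{t_1})$. Hence, for $t\ge t_1$,
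$$H(f_t)\le\liminf H(f_t^n)\le\lim H(f_{t_1}^n)=H(f_{t_1}).$$
The cited theorem therefore applies from almost every $t_1>0$. ∎
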